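\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clN}{\mathcal{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\begin{center}
{\bf \Large Effective models from a single representation}

\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fix a discrete valuation ring $R$, and write $K$, $k$ and $\pi$ for its
field of fractions, its residue field and a uniformizer. An action of a
finite flat group scheme $G$ on a flat $R$-scheme $X$ can be faithful on
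$X_K$ and not on $X_k$. For instance, in characteristic $p$ the
translation $x\mapsto x+\pi$ of the affine line has order $p$ and reduces
to the identity. An {\em effective model} is a finite flat model of $G_K$
through which the action factors, and which is faithful on both fibres.
The main theorem of Romagny's paper \cite{Ro1} (corollary~1.2.3 there)
asserts that it exists under three assumptions: $X$ is of finite type,
$X_k$ is reduced, and $X$ is a union of $G$-stable open affines with
$\pi$-adically separated rings, on whose generic fibres $G_K$ is faithful.

We give a short proof of this theorem, together with a correction that
cannot be avoided. {\em As printed, the statement is false over a
non-henselian base}: example~\ref{counter} is a counterexample over
$\bbZ_{(5)}$. The proof in \cite{Ro1} starts by extending scalars to the
henselization $R^h$, and this can destroy separatedness. The exact result
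is the following.

\medskip

\noindent {\bf Theorem.} {\em Let a finite flat $R$-group scheme $G$ act
on a flat $R$-scheme $X$ of finite type, faithfully on $X_K$. Suppose that
$X$ is a finite union of $G$-stable open affines $\Spec(A_i)$.

\smallskip
\noindent {\rm (i)} If $R$ is henselian and the $A_i$ are $\pi$-adically
separated, the action has an effective model.

\smallskip
\noindent {\rm (ii)} For arbitrary $R$, let $A_i'$ be the largest
$\pi$-adically separated quotient of $A_i\otimes R^h$. The action has an
effective model if and only if $G\otimes R^h$ acts faithfully on the
generic fibre of $\coprod\Spec(A_i')$. This condition holds if the
$A_i\otimes R^h$ are separated. It also holds if the $A_i$ are separated
and $G_K$ is constant.}

\medskip

Part (i) is theorem~\ref{main}. It is Romagny's statement over a henselian
base, with no assumption on $X_k$. Part (ii) is theorem~\ref{criterion}
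and corollary~\ref{cases}, and is deduced from (i). Since it is an
equivalence, it covers every case in which the printed statement is true.

The construction takes one sentence. For $X=\Spec(A)$, choose a
finite-dimensional $G_K$-stable subspace $W\subset A_K$ containing
generators of $A$, and take the image of $G$ in $\GL(W\cap A)$. This group
acts on $A$ because $W\cap A$ generates $A$. It is faithful modulo $\pi$
because $W\cap A$ is saturated in $A$. The one point left to check is that
$W\cap A$ is finitely generated, and this does not involve the group.

The earlier proofs work with quotients of $A$ instead of a submodule. In
\cite{Ro1} one builds a model for each large enough stable finite flat
subscheme of $X$, shows that these subschemes are schematically dense in
$X_k$, and finds one model acting on all of them. One then passes to an
inverse limit and brings the action back from the limit to $X$. The article
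\cite{Ro2}, which supersedes \cite{Ro1}, assumes that $X$ is pure in the
sense of Raynaud and Gruson \cite{RG}. Purity is tested over $R^h$, so our
counterexample does not affect that article. Its proof shows that $X$ is
the amalgamated sum of $X_K$ and its finite flat subschemes. Here we need
no automorphism functor, no density in the special fibre, no limit and no
amalgamated sum. On the other hand, \cite{Ro2} also treats non-finite
groups and actions without a stable affine cover, which we do not consider.

Section~1 contains the proofs. Section~2 contains the counterexample and a
sample computation.

\medskip

{\em Credits}. Linearizing an affine action by a stable space of
generators is classical over a field (\cite{Bo}, 1.12). Models and
schematic closures of finite group schemes come from Raynaud (\cite{Ra},
\S~2). Images in $\GL(V)$ over a discrete valuation ring are studied by
Duong, Hai and dos Santos \cite{DHS}, and finiteness of saturations is the
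``special local finiteness'' of Duong and Hai (\cite{DH}, \S~3.1).
Lemma~\ref{finite} is a weak form of \cite{RG}, I.3.3.5 (see \cite{Ro2},
\S~2.1). We prove it directly, borrowing from \cite{Ro1} the idea of
cutting by parameters. Rings with enough linear forms appear in this
subject in Tossici's paper (\cite{To}, \S~1).

\section{Models by linearization}

From now on $G$ is a finite flat $R$-group scheme, with Hopf algebra $RG$.
Unlabelled products and tensor products are over $R$. A ring $A$ is called
{\em separated} if $\bigcap_n\pi^nA=0$. The characteristic of $k$ is
arbitrary.

\subsection{Conventions, reduction to the affine case} \label{conventions}

Besides standard commutative algebra, we use three facts.

\begin{trivlist}
\item[\hspace{1mm}(i)] An action of $G$ on $\Spec(A)$ amounts to a
comodule structure $\rho\colon A\to A\otimes RG$ which is a map of
algebras. Suppose that $A$ is flat. Let $B\subset RG$ be a Hopf subalgebra
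(the module $RG/B$ may have torsion) such that $\rho(A)\subset A\otimes B$.
Then $\Spec(B)$ is a finite flat group scheme acting on $\Spec(A)$, and $G$
acts through it. Indeed, the axioms can be checked in
$A\otimes RG\otimes RG$, which contains $A\otimes B\otimes B$.

\item[\hspace{1mm}(ii)] In a representation of an affine group scheme over
a field, every finite subset lies in a finite-dimensional
subrepresentation (\cite{Wa}, 3.3).

\item[\hspace{1mm}(iii)] If $R$ is henselian, $C$ is an $R$-algebra of
finite type and $\fm$ is an isolated point of $\Spec(C_k)$, then $C_\fm$ is
finite over $R$ (\cite{EGA}, 18.5.11).
\end{trivlist}

An action on a scheme $Z$ over a field is {\em faithful} if, for every
algebra $T$ over that field, the only $T$-point of the group acting
trivially on $Z_T$ is the unit. The next definition is that of \cite{Ro1},
1.1.1.

\begin{defi}
Let $G$ act on a flat $R$-scheme $X$, faithfully on $X_K$. An
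{\em effective model} consists of a finite flat group scheme $\clG$ acting
on $X$ and a homomorphism $u\colon G\to\clG$, such that $u_K$ is an
isomorphism, $G$ acts through $u$, and $\clG_k$ acts faithfully on $X_k$.
\end{defi}

\begin{lemm} \label{affine}
Let $X$ be the union of finitely many $G$-stable open affines $U_i$, and
let $Y=\coprod U_i$. Then $G_K$ is faithful on $X_K$ if and only if it is
faithful on $Y_K$. In that case $X$ and $Y$ have the same effective models.
\end{lemm}

\begin{proof}
Let $u\colon G\to\clG$ be a homomorphism of finite flat groups with $u_K$
an isomorphism. The map $R\clG\to RG$ is finite and injective. So for every
flat $R$-scheme $Z$, the morphism $G\times Z\to\clG\times Z$ is surjective
on points and injective on structure sheaves. Hence it is an epimorphism of
schemes.

If $G$ acts on $X$ or on $Y$ through an action of $\clG$, surjectivity
shows that the $U_i$ are $\clG$-stable. Thus such an action on $X$ gives
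one on $Y$. Conversely, such an action on $Y$ gives morphisms
$\clG\times U_i\to X$. They agree on $\clG\times(U_i\cap U_j)$, because
they agree on $G\times(U_i\cap U_j)$, so they glue to an action on $X$.
Finally, a point of $G$ or of $\clG$ acts trivially on $X_T$ exactly when
it acts trivially on every $U_{i,T}$.
\end{proof}

\subsection{Existence over a henselian base}

\begin{lemm} \label{finite}
Let $R$ be henselian, and let $A$ be a flat separated $R$-algebra of finite
type. If $W\subset A_K$ is a finite-dimensional subspace, then $W\cap A$ is
a free $R$-module of finite rank.
\end{lemm}

\begin{proof}
It suffices to find, for each nonzero $a\in A$, a linear form $A\to R$
which does not vanish at $a$. For then finitely many such forms have no
common zero on $W\setminus\{0\}$, and they embed $W\cap A$ in some $R^N$.

Let $I$ be the annihilator of $a$. A relation $a=\pi ba$ would put $a$ in
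$\bigcap\pi^nA$, so $I+\pi A$ lies in a maximal ideal $\fm$. Since
$A/I\simeq Aa$ is torsion-free, $\pi$ is a nonzerodivisor in the local ring
$O=(A/I)_\fm$. Complete it to a system of parameters $\pi,x_2,\dots,x_d$.
The ring $O/(x_2,\dots,x_d)$ has dimension one. Let $\fp\subset A$ be the
preimage of one of its non-maximal primes. Then $I\subset\fp\subset\fm$ and
$\pi\notin\fp$, and $\fm$ is minimal over $\fp+\pi A$. By
\ref{conventions}(iii) the ring $(A/\fp)_\fm$ is finite over $R$. Hence so
is its subring $A/\fp$, and so is $A/\fp^n$ for every $n$.

As $I\subset\fp$, the element $a$ is nonzero in $A_\fp$. By Krull's
intersection theorem it is nonzero in $A_\fp/\fp^nA_\fp$ for some $n$. The
image of $A$ in this ring is finite over $R$, and it is torsion-free
because $\pi\notin\fp$. So it is free, and one of its coordinates is the
required form.
\end{proof}

\begin{theo} \label{main}
Let $R$ be henselian. Let $G$ act on a flat $R$-scheme $X$ of finite type,
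faithfully on $X_K$. If $X$ is a union of $G$-stable open affines with
separated rings, the action has an effective model.
\end{theo}

\begin{proof}
Finitely many of the open affines cover $X$. By lemma~\ref{affine} we may
therefore suppose that $X=\Spec(A)$ with $A$ separated. Choose a
finite-dimensional $G_K$-stable subspace $W\subset A_K$ containing a set of
generators of the $R$-algebra $A$, and put
$$
V=W\cap A .
$$
By lemma~\ref{finite}, $V$ is free of finite rank. It is $G$-stable: since
$RG$ is free,
$$
\rho(V)\subset(W\otimes RG)\cap(A\otimes RG)=V\otimes RG .
$$
We obtain a representation $G\to\GL(V)$. Let $B$ be the image of the
corresponding map of Hopf algebras $R[\GL(V)]\to RG$. Then $\clG=\Spec(B)$
is a finite flat closed subgroup of $\GL(V)$, with a homomorphism
$u\colon G\to\clG$. We check the three required properties.

{\em The action factors through $\clG$.} The matrix coefficients of $V$ lie
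in $B$, so $\rho(V)\subset V\otimes B$. Since $V$ generates $A$ and
$A\otimes B$ is a subalgebra of $A\otimes RG$, we get
$\rho(A)\subset A\otimes B$. Now apply \ref{conventions}(i).

{\em The group $\clG_k$ is faithful on $X_k$.} The module $A/V$ embeds in
$A_K/W$, so it is flat. Hence $V\otimes T\subset A\otimes T$ for every
$R$-algebra $T$. An element of $\clG(T)$ acting trivially on $A\otimes T$
thus acts trivially on $V\otimes T$. It is the unit, because
$\clG\subset\GL(V)$.

{\em The map $u_K$ is an isomorphism.} Its kernel acts trivially on $X_K$,
so it is trivial. Thus $u_K$ is a finite monomorphism, hence a closed
immersion. This means that the inclusion $B_K\subset(RG)_K$ is onto.
\end{proof}

\subsection{Extension to an arbitrary base}

Write $R'=R^h$ and let $K'$ be its field of fractions. Recall that $R'$ is
a discrete valuation ring, faithfully flat over $R$, with
$R'/\pi^nR'=R/\pi^nR$ for all $n$. For a flat $R$-algebra $A$ of finite
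type, put
$$
J=\bigcap_n\pi^n(A\otimes R'),\qquad A'=(A\otimes R')/J .
$$
Then $A'$ is torsion-free, separated and of finite type over $R'$, and
$A'/\pi^nA'=A/\pi^nA$ for all $n$. An action on $A$ of any finite flat
group scheme induces one on $A'$. Indeed its Hopf algebra $H$ is finite
free, so the coaction sends $J$ into
$\bigcap\pi^n(A\otimes R'\otimes H)=J\otimes H$.

By lemma~\ref{affine}, it is enough to prove part (ii) of the theorem in
the introduction for the single ring $A=\prod A_i$, for which
$A'=\prod A_i'$.

\begin{theo} \label{criterion}
Let $G$ act on a flat $R$-algebra $A$ of finite type, faithfully on $A_K$.
The action has an effective model if and only if $G_{K'}$ acts faithfully
on $A'[1/\pi]$.
\end{theo}

\begin{proof}
Suppose that $G_{K'}$ acts faithfully. Put $H=RG$ and $H'=H\otimes R'$.
Theorem~\ref{main} gives an effective model $\Spec(B')$ for $A'$, with
$\pi^nH'\subset B'\subset H'$ for some $n$. Let $B=B'\cap H$. From
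$H/\pi^nH=H'/\pi^nH'$ we get $B\otimes R'=B'$ and $H/B=H'/B'$. By faithful
flatness, $B$ is a Hopf subalgebra of $H$. Since $\pi^n$ kills $H/B$, we
have
$$
A\otimes(H/B)=A'\otimes_{R'}(H'/B') .
$$
The image of $\rho(A)$ in the right-hand side is zero, so
$\rho(A)\subset A\otimes B$. Thus $G$ acts on $A$ through $\Spec(B)$, whose
generic fibre is $G_K$. Modulo $\pi$, this action is that of $\Spec(B'_k)$
on $A'_k$, which is faithful.

Conversely, let $\clG$ be an effective model, and let $N\subset G_{K'}$ be
the kernel of the action on $A'[1/\pi]$. The schematic closure $\clN$ of
$N$ in $\clG_{R'}$ is a finite flat subgroup of the same order as $N$. It
acts trivially on $A'$, because it does so generically and both $\clN$ and
$A'$ are flat. So $\clN_k\subset\clG_k$ acts trivially on $A'_k=A_k$, and
this order is $1$.
\end{proof}

\begin{coro} \label{cases}
In the situation of theorem~\ref{criterion}, an effective model exists in
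each of the following cases:

{\rm (a)} $A\otimes R^h$ is separated;

{\rm (b)} $A$ is separated and $G_K$ is constant.
\end{coro}

\begin{proof}
In case (a) we have $A'=A\otimes R'$, and faithfulness is preserved by the
field extension $K'/K$. In case (b), the equalities $A/\pi^nA=A'/\pi^nA'$
show that $A\subset A'$. The kernel of $G_{K'}$ on $A'[1/\pi]$ is a
subgroup of a constant group, so it is constant. Its elements act trivially
on $A_K$, so it is trivial.
\end{proof}

\section{Examples}

\subsection{Failure over a non-henselian base}

The first example satisfies all the hypotheses of the theorem of
\cite{Ro1}. It can be checked without using section~1.

\begin{exam} \label{counter}
Let $R=\bbZ_{(5)}$ and $\pi=5$. Let $S=R[i]$ with $i^2=-1$, and
$$
D=S\bigl[1/(2-i)\bigr]=\bbZ[i]_{(2+i)} .
$$
The $R$-algebra $D$ is flat and of finite type. It is a discrete valuation
ring with uniformizer $5$ and residue field $k=\mathbb{F}_5$, and
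$D_K=S_K$. Put
$$
A=D[x]/(x^2-1)\simeq D\times D,\qquad X=\Spec(A).
$$
Then $A$ is separated, and $X_k$ consists of two reduced rational points.

Define $G$ by $G(T)=\{z\in S\otimes T : z^2=1\}$. Writing $z=s+it$, we find
$$
RG=R[s,t]/(s^2-t^2-1,\,st)\simeq R[s]/(s^2-1)\times R[t]/(t^2+1),
$$
so $G$ is finite \'etale of order $4$. Let $z\in G(T)$ act on $A\otimes T$
by the $(D\otimes T)$-linear automorphism $x\mapsto zx$. If $T$ is a
$K$-algebra then $S\otimes T=D\otimes T$, so $G_K$ acts faithfully on
$X_K$.

The special fibre of an effective model would be a group scheme of order
$4$ embedded in the automorphism group scheme of $X_k$, which is
$\bbZ/2\bbZ$. Hence there is no effective model.
\end{exam}

Here $D\otimes R^h\simeq R^h\times K'$ is not separated. The group
$G\otimes R^h$ is $\mu_2\times\mu_2$, and one of its two factors moves only
the components of $X\otimes R^h$ that miss the special fibre.

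\begin{exam}
It does not help to assume that $X$ is smooth and integral. Let the same
group act on $A=D[x]$ by $x\mapsto zx$. This action is faithful on $A_K$.
But $A'=R^h[x]$, on which $\mu_2\times\mu_2$ acts through one factor. By
theorem~\ref{criterion} there is no effective model.
\end{exam}

\subsection{A computation of order $p^2$}

The proof of theorem~\ref{main} is explicit: the ring of the effective
model is generated by the entries of one matrix and the inverse of its
determinant. We apply this to example~2.2.2 of \cite{Ro1}.

\begin{exam}
Let $R=k[[\pi]]$ have characteristic $p>2$, and let $G=\bbZ/p^2\bbZ$, with
$RG=R[u_1,u_2]/(u_1^p-u_1,\,u_2^p-u_2)$. Fix $n\geq1$, and set
$m=n(p^2-p+1)$ and $c_j=\frac1p\binom pj$. The algebra $A$ of that example
is free over a polynomial ring $R[Z_1]$, with basis
$1,Z_2,\dots,Z_2^{p-1}$. In terms of $v_1=\pi^nu_1$ and $v_2=\pi^mu_2$, the
coaction reads
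\begin{align*}
\rho(Z_1)&=Z_1+\pi^{n(p-1)}v_1,\\
\rho(Z_2)&=Z_2+v_2+\sum_{j=1}^{p-1}c_j\,\pi^{n(p-1)(p-1-j)}\,v_1^{p-j}Z_1^j .
\end{align*}
The span of $1,Z_1,\dots,Z_1^{p-1},Z_2$ is a stable direct summand which
generates $A$, so we may take it as $V$. Its matrix is unitriangular, with
entries in $R[v_1,v_2]$. Both $v_2$ and $v_1$ occur as entries, namely as
the coefficients of $1$ and of $Z_1^{p-1}$ in $\rho(Z_2)$. The effective
model is therefore $\Spec R[v_1,v_2]$, as found in \cite{Ro1}.
\end{exam}

\end{document}
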